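\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\varepsilon}

\title{Taylor lattices are the ground states\\ of signed edge dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ground states of the interaction energy of positive and negative edge dislocations in the plane, among periodic configurations of arbitrary period. If the two signs occupy alternate, equally spaced slip planes, the unique minimiser is the \emph{Taylor lattice}, at every density. If no slip planes are prescribed, and opposite dislocations are only required to keep a vertical distance at least $h$, the same lattice is the unique minimiser at every density not smaller than $h^{-2}$. This proves, in these two settings, the conjecture on signed dislocations recorded by Mora, Rondi and Scardia.
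\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the ground states of the energy
\begin{equation}\label{energy}
\sum_{i\neq j}s_is_jV(z_i-z_j),\qquad V(x,y)=-\frac12\log(x^2+y^2)+\frac{x^2}{x^2+y^2}.
\end{equation}
It describes edge dislocations at points $z_j=(x_j,y_j)$ of an isotropic elastic plane, with Burgers vectors $s_j\mathbf e_1$, $s_j=\pm1$.

When all the signs agree, Mora, Rondi and Scardia \cite{MRS} proved that the mean-field minimiser under quadratic confinement is a vertical wall. They singled out the signed case as their long-term goal, and recorded the conjecture that its minimisers are \emph{Taylor lattices}. For $a,h>0$, the Taylor lattice $\T_{a,h}$ consists of the dislocations
\[
\Big(ja+\frac{ma}2,\ mh\Big)\quad\text{with sign }(-1)^m,\qquad j,m\in\Z .
\]
Positive and negative vertical walls thus alternate, with a relative vertical shift of half a period. The density, that is, the number of dislocations per unit area, is $1/(ah)$.

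The energy \eqref{energy} tends to $-\infty$ when two opposite dislocations collide. The conjecture therefore needs a constraint that prevents annihilation, and none is specified in \cite{MRS}. We consider two. In the first, as in Taylor's model \cite{Tay}, dislocations glide on given slip planes of alternating sign. In the second they can be placed anywhere, as long as every dipole has height at least $h$. We prove the conjecture at all densities under the first constraint, and at all densities $\geq h^{-2}$ under the second.

We work with \emph{neutral periodic configurations} $\C$. These consist of a lattice $\Gamma\subset\R^2$ with cell area $|\Gamma|$, of $n\geq2$ distinct points $z_j\in\R^2/\Gamma$, and of signs $s_j$ with $\sum_js_j=0$. Both $\Gamma$ and $n$ are arbitrary, and the density is $n/|\Gamma|$. Away from the origin the Fourier transform of $V$ is $4\pi\xi_2^2/|\xi|^4$ \cite[Lemma~2.1]{MRS}. The periodic kernel and the energy per dislocation are accordingly
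\[
V_\Gamma(z)=\frac{4\pi}{|\Gamma|}\sum_{\xi\in\Gamma^*\setminus\{0\}}\frac{\xi_2^2}{|\xi|^4}e^{i\xi\cdot z},\qquad
\E(\C)=\frac1n\sum_{i\neq j}s_is_jV_\Gamma(z_i-z_j)+\lim_{z\to0}(V_\Gamma-V)(z),
\]
where $\Gamma^*=\{\xi:\xi\cdot z\in2\pi\Z\text{ for all }z\in\Gamma\}$. This is the analogue of the renormalised energy of \cite{SS}. It does not depend on the lattice of periods used to describe $\C$, because $\sum_js_jV_\Gamma(\cdot-z_j)$ does not. Dilating $\C$ by a factor $h$ adds $\log h$ to $\E$.

\subsection{Our approach and main results}
We expand the energy in Fourier series in $x$. At frequency $k>0$ the interaction becomes a multiple of the Hermitian form
\[
\langle\sigma,\sigma'\rangle_k=\iint K(k(y-y'))\,d\sigma(y)\,d\overline{\sigma'}(y'),\qquad K(t)=(1-|t|)e^{-|t|},
\]
on complex measures on the line. We set $\|\sigma\|_k^2=\langle\sigma,\sigma\rangle_k$. If $h=1$, either constraint confines the dislocations to horizontal bands of alternating sign, separated by empty strips of height one. Our first result bounds the interaction of all the bands from below by terms involving at most two of them. It uses the functions
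\[
\theta(k)=\frac{\sinh k-k}{\cosh k-1},\qquad \gamma(k)=\frac{k\cosh k-\sinh k}{2\sinh^2k}.
\]

\begin{theorem}\label{thm:bands}
Let $B_m=[\alpha_m,\beta_m]$, $m\in\Z$, be intervals of length $w_m\geq0$, with $\alpha_{m+1}=\beta_m+1$ and $B_{m+M}=B_m+H$. Let $\sigma_m$ be a finite complex combination of Dirac masses in $B_m$. Assume that $\sigma_{m+M}$ is the translate of $\sigma_m$ by $H$, multiplied by a fixed constant of modulus one. Set
\[
v_m=\sigma_m(B_m),\qquad \lambda_m=(1+2w_m)^2,\qquad \omega_m=w_{m-1}+w_m+w_{m+1}+w_{m+2}.
\]
Then, for every $k>0$,
\begin{equation}\label{bands}
Q_k:=\sum_{m=1}^M\sum_{m'\in\Z}\langle\sigma_m,\sigma_{m'}\rangle_k\geq\sum_{m=1}^M\Big(\theta\Big(\frac k{\lambda_m}\Big)\|\sigma_m\|_k^2+\gamma(k)e^{-2(4+k^2)\omega_m}|v_{m+1}-v_m|^2\Big).
\end{equation}
\end{theorem}

The inequality \eqref{bands} is an equality for the Taylor lattice. Moreover, since neighbouring bands have opposite signs, the difference $v_{m+1}-v_m$ counts all their dislocations with the \emph{same} sign. After summation in $k$, the right-hand side becomes a sum of one-dimensional energies of identical repelling particles, and these are minimised by equally spaced points. This leads to our main result, in which
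\[
\varphi(x)=\pi x\coth(\pi x)-\log(2\sinh\pi|x|).
\]

\begin{theorem}\label{thm:main}
Let $a,h>0$, and let $\C$ be a neutral periodic configuration of density $1/(ah)$. Assume one of the following.
\begin{itemize}
\item[(i)] Every dislocation lies on one of the lines $y=mh$, $m\in\Z$, and those on $y=mh$ have sign $(-1)^m$.
\item[(ii)] $a\leq h$, and $|y-y'|\geq h$ whenever $(x,y)$ and $(x',y')$ are dislocations of opposite sign.
\end{itemize}
Then
\begin{equation}\label{main}
\E(\C)\geq\E(\T_{a,h})=\log\frac h\pi+2\sum_{j\geq1}\Big[\varphi\Big(\frac{ja}{4h}\Big)-\varphi\Big(\frac{(2j-1)a}{2h}\Big)\Big],
\end{equation}
with equality if and only if $\C$ is a translate of $\T_{a,h}$.
\end{theorem}

In case (i) the number of dislocations may vary from plane to plane. In case (ii) no planes are given at all: the slip planes, their spacing and the alternation of their signs are produced by the minimisation, together with the walls. The additional step in case (ii) is to show that a band of positive width gains less energy than it costs by compressing the other bands.

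\subsection{Discussion}
Arrays of this kind were introduced by Taylor \cite{Tay} in his theory of work hardening. Their equilibrium and stability have been examined by direct computation and by simulation (see, e.g., \cite{Nab,Neu,LBN}). To our knowledge, their global minimality had not been proved at any density. It cannot be obtained by treating pairs of planes separately. Indeed, for two planes alone the staggered arrangement is unstable when $h/a$ is below about $1/4$ \cite{CXZ}, whereas Theorem~\ref{thm:main}(i) has no threshold. As $a\to\infty$, the minimal energy tends to $\log(h/\pi)$, which is lower than the energy $\log(\sqrt2\,h)-\frac12$ per dislocation of the best isolated dipole.

The results on minimisers that followed \cite{MRS} concern dislocations of one sign. We mention the ellipse law and its extensions \cite{CMMRSV,CS} at the mean-field level, and the Read--Shockley asymptotics of Grabner and Theil \cite{GT} at the discrete level. Crystallisation with two signs has been studied for radial interactions (see \cite{BK,FK,Sq}). The recent proof of the universal optimality of the triangular lattice \cite{OA} also concerns radial kernels. None of these results applies to \eqref{energy}.

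We use two ideas from earlier work. One is the universal optimality of regular polygons, proved by Cohn and Kumar \cite{CK}. The other is the representation of an anisotropic kernel as an average of one-dimensional kernels, which we take from Carrillo and Shu \cite[Section~2]{CS}. The function $\varphi$ is the classical interaction energy of two dislocation walls (see \cite{GPPS}).

\subsubsection{Extensions and open questions}
Case (i) extends to orthotropic media whose kernel has a Fourier transform proportional to $\xi_2^2(\xi_2^2+c_0\xi_1^2)^{-1}(\xi_2^2+c_1\xi_1^2)^{-1}$, with $c_0,c_1>0$. This function equals $\int_0^1\xi_2^2(\xi_2^2+c_t\xi_1^2)^{-2}dt$ with $c_t=(1-t)c_0+tc_1$. The energy is then a positive superposition of the energies $\E$ of horizontal dilations of $\C$, and (i) applies to each of them.

We do not prove (ii) for $a>h$. We expect it to remain true, but the cost of compression decays exponentially in $a/h$, so low densities need a further idea. Finite systems in an external field are not treated either.

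\subsection{Plan of the paper}
Section~\ref{sec:2} contains the proof of Theorem~\ref{thm:bands}. In Section~\ref{sec:3} we reduce the energy to one-dimensional problems and prove Theorem~\ref{thm:main}.

\section{The interaction across empty strips}\label{sec:2}

\subsection{The functions $\theta$ and $\gamma$}
For $k>0$ we set $\tau=\tanh(k/2)$ and
\[
\nu=\frac1\tau-1=\frac2{e^k-1},\qquad \eta=1-\theta=\frac{k-1+e^{-k}}{\cosh k-1},\qquad R=\frac\eta\theta=\frac{k-1+e^{-k}}{\sinh k-k}.
\]
Thus $0<\theta<1$ and $1/\theta=1+R$. Summing geometric series gives
\begin{equation}\label{series}
\theta(k)=\sum_{j\in\Z}K(jk),\qquad \gamma(k)=-\sum_{j\geq1\text{ odd}}K(jk)=\frac{\theta(2k)-\theta(k)}2 .
\end{equation}
We also record the Fourier transform
\begin{equation}\label{Khat}
\int_\R K(ky)e^{-i\xi y}\,dy=\frac{4k\xi^2}{(k^2+\xi^2)^2}.
\end{equation}

\begin{lemma}\label{lem:theta}
The following properties hold.
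\begin{itemize}
\item[(a)] $\theta(k)/k$ and $\gamma(k)/k$ are completely monotone functions of $k^2$. They vanish at infinity, and tend to $\frac13$ and $\frac16$, respectively, at zero.
\item[(b)] $\gamma\leq\eta/2$ and $\gamma\leq\theta\eta$.
\item[(c)] $k\nu\leq2\eta$ and $k^2\leq3R\,(k\cosh k-\sinh k)$.
\item[(d)] $\theta(k/\lambda)\leq(1+\lambda R(k))^{-1}$ for $\lambda\geq1$, and $R(k)\geq\frac12$ for $k\leq2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{series}, \eqref{Khat} and Poisson summation,
\begin{equation}\label{thetaP}
\frac{\theta(k)}k=\sum_{j\in\Z}\frac{4(2\pi j)^2}{(k^2+(2\pi j)^2)^2}.
\end{equation}
Moreover, $-\gamma(k)/k$ is the derivative with respect to $k^2$ of $k/\sinh k=\prod_{j\geq1}(1+k^2/(\pi j)^2)^{-1}$, which is completely monotone in $k^2$.

(b) We have $\theta(2k)\leq1$, and $\theta(2k)\leq2\theta(k)$ by (a). Hence $2\gamma\leq\min(\theta,\eta)\leq2\theta\eta$.

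(c) The inequality $\tau\leq k/2$ reads $2-k\leq(2+k)e^{-k}$. It is equivalent to each of
\[
\frac{k\nu}\eta=\frac{k(1-e^{-k})}{k-1+e^{-k}}\leq2,\qquad k-1+e^{-k}\geq\frac{k^2}{2+k}.
\]
It remains to observe that
\[
k\cosh k-\sinh k\geq\max(2,k-1)(\sinh k-k)\geq\frac{2+k}3(\sinh k-k),
\]
where the factor $2$ comes from comparing power series.

(d) The function $kR(k)$ is the quotient of the decreasing function $\int_0^1(1-t)e^{-kt}dt$ and the increasing function $(\sinh k-k)/k^3$. So it decreases, and $R(k/\lambda)\geq\lambda R(k)$. Finally, $R(2)>0.69$.
\end{proof}

\subsection{A local form of the interaction}
For the rest of this section we fix $k>0$ and measures as in Theorem~\ref{thm:bands}. We set
\[
g(y)=\frac{e^{-k|y|}}{2k},\qquad \Phi=g*\sum_m\sigma_m,\qquad F=\Phi',
\]
so that $-\Phi''+k^2\Phi=\sum_m\sigma_m$. By \eqref{Khat}, $K(k(y-y'))=4k\int_\R g'(t-y)g'(t-y')\,dt$. Hence
\begin{equation}\label{local}
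\|\sigma_m\|_k^2=4k\int_\R|g'*\sigma_m|^2,\qquad Q_k=4k\int_0^H|F|^2 .
\end{equation}
All the moduli below are $M$-periodic in $m$, and $\sum_m$ denotes a sum over one period.

In the gap $(\beta_m,\alpha_{m+1})$ we have $F'=k^2\Phi$ and $F''=k^2F$. So there are constants $E_m,O_m$ such that
\[
F(\beta_m+\tfrac12+t)=E_m\frac{\cosh kt}{\cosh(k/2)}+O_m\frac{\sinh kt}{\sinh(k/2)},\qquad|t|<\tfrac12 .
\]
Let $F_m^-$ be the left limit of $F$ at $\alpha_m$, and $F_m^+$ its right limit at $\beta_m$. Then $F_m^+=E_m-O_m$ and $F_{m+1}^-=E_m+O_m$. Using $1/\tau-\tau=2/\sinh k$, we find
\begin{equation}\label{traces}
k\Phi(\beta_m)=\frac{2E_m}{\sinh k}-\frac{F_m^+}\tau,\qquad k\Phi(\alpha_m)=\frac{F_m^-}\tau-\frac{2E_{m-1}}{\sinh k}.
\end{equation}
Since $\theta+4\gamma=(\sinh k+k)/(\cosh k+1)$, the gap contributes to $Q_k$ the amount
\[
4(\theta+4\gamma)|E_m|^2+4\theta|O_m|^2=2\theta\big(|F_m^+|^2+|F_{m+1}^-|^2\big)+16\gamma|E_m|^2 .
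\]
Therefore
\begin{equation}\label{XYZ}
Q_k=\sum_m(X_m+\theta Y_m+\gamma Z_m),
\end{equation}
where
\[
X_m=4k\int_{B_m}|F|^2,\qquad Y_m=2\big(|F_m^-|^2+|F_m^+|^2\big),\qquad Z_m=8\big(|E_{m-1}|^2+|E_m|^2\big).
\]

\subsection{The estimate for a single band}
The next lemma controls $\|\sigma_m\|_k$ by a part of the $m$-th term in \eqref{XYZ}. What is left over will control the last term in \eqref{bands}.

\begin{lemma}\label{lem:band}
Write $w=w_m$, and set
\[
\delta=\frac{3w}{2+2w},\qquad\e=\frac{(3+k^2)w}{1+(3+k^2)w},\qquad
\N_m=\frac{X_m}{1+R/16}+\frac{\theta Y_m}{1+\delta\eta}+\gamma\e Z_m .
\]
Then $\|\sigma_m\|_k^2\leq(1+\lambda_mR)\,\N_m$.
\end{lemma}

\begin{proof}
If $w=0$, then $\|\sigma_m\|_k^2=|F_m^--F_m^+|^2\leq Y_m=(1+R)\N_m$. Let $w>0$. After a translation, $B_m=[-b,b]$ with $b=w/2$.\smallskip

\noindent\textit{Step 1: Duality.} For $\psi\in H^2(-b,b)$ we set
\begin{gather*}
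f=\psi''-k^2\psi,\qquad q_\pm=(\psi'\pm k\psi)(\pm b),\qquad p_\pm=\pm k\psi(\pm b),\\
[\psi]^2=\frac1{4k}\int_{-b}^b|f|^2+\frac12\big(|q_+|^2+|q_-|^2\big).
\end{gather*}
From $(\psi'\pm k\psi)'=\pm k(\psi'\pm k\psi)+f$ we get $\pm(|\psi'\pm k\psi|^2)'\geq-|f|^2/(2k)$. We integrate over $(y,b)$ for the upper sign and over $(-b,y)$ for the lower sign, and add. This gives
\begin{equation}\label{pointwise}
|\psi'(y)|^2+k^2|\psi(y)|^2\leq[\psi]^2\qquad\text{for }|y|\leq b .
\end{equation}
In particular $[\,\cdot\,]$ is a Hilbert norm.

The function $\psi_0(y)=\int(y-y')e^{-k|y-y'|}\,d\overline{\sigma_m}(y')$ satisfies
\[
\int\psi_0'\,d\sigma_m=\|\sigma_m\|_k^2,\qquad \psi_0''-k^2\psi_0=4k\,g'*\overline{\sigma_m}\quad\text{on }\R .
\]
On the two half-lines outside $B_m$, the last function equals $-2kq_+e^{-k(y-b)}$ and $2kq_-e^{k(y+b)}$. Thus $[\psi_0]=\|\sigma_m\|_k$ by \eqref{local}.

For any $\psi$, an integration by parts and \eqref{traces} give
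\[
\int\psi'\,d\sigma_m=\int_{-b}^bfF-(q_++\nu p_+)F_m^++(q_-+\nu p_-)F_m^-+\frac2{\sinh k}(p_+E_m-p_-E_{m-1}).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:theta}(c), $|\int\psi'd\sigma_m|^2\leq\N_m\,\M(\psi)$, where
\[
\M(\psi)=\frac{1+R/16}{4k}\int_{-b}^b|f|^2+\frac{1+\delta\eta}{2\theta}\sum_\pm|q_\pm+\nu p_\pm|^2+\frac{3R}{\e k^2}\sum_\pm|p_\pm|^2 .
\]
Adding a constant to $\psi$ does not change $\int\psi'd\sigma_m$. So the lemma follows, by taking $\psi=\psi_0$, once we show that
\begin{equation}\label{claim}
\min_{c\in\mathbb C}\M(\psi-c)\leq(1+\lambda_mR)[\psi]^2\qquad\text{for every }\psi .
\end{equation}
We may assume that $\psi$ is $[\,\cdot\,]$-orthogonal to the constants. Both quadratic forms are invariant under $y\mapsto-y$, so we may also assume that $\psi$ is either odd or even, and that $[\psi]=1$.

We shall use two facts. First, if $\psi$ is odd or even, with $[\psi]^2\leq A$, $|q_+|\leq q$ and $|p_+|\leq p$, then
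\begin{equation}\label{Mbound}
\M(\psi)\leq\Big(1+\frac R{16}\Big)(A-q^2)+\frac{1+\delta\eta}\theta(q+\nu p)^2+\frac{6R}{\e k^2}p^2,
\end{equation}
because the right-hand side increases with $A$, $q$ and $p$. Second, for $c\geq0$ the polynomial $(1+\delta t)(1+ct)^2$ is convex on $[0,1]$. Comparing it with its chord at $t=\eta$ yields
\begin{equation}\label{chord}
\frac{(1+\delta\eta)(1+c\eta)^2}\theta\leq1+R(1+\delta)(1+c)^2 .
\end{equation}

\noindent\textit{Step 2: Odd functions.} By \eqref{pointwise} and $\psi(0)=0$, we can take $q=1$ and $p=kw/2$. Then $\nu p\leq\eta w$ by Lemma~\ref{lem:theta}(c). Since $w^2/\e\leq w^2+w/3$, \eqref{Mbound} and \eqref{chord} give
\[
\frac{\M(\psi)-1}R\leq(1+\delta)(1+w)^2+\frac{3w^2}{2\e}\leq(1+w)^2+\frac32w(1+w)+\frac32w^2+\frac w2=\lambda_m .
\]

\noindent\textit{Step 3: Even functions.} On even functions the functionals $q_+$ and $p_+$ have norm at most one. Both take the value $1$ at the constant $1/k$, and $[1/k]^2=1+kw/4$. As $\psi$ is orthogonal to this constant,
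\[
|q_+|^2,\ |p_+|^2\leq1-\frac1{1+kw/4}=:\chi,\qquad\text{and}\qquad\chi=\frac{kw}4(1-\chi).
\]
Let $k\geq2$. We use \eqref{Mbound} with $q=p=\sqrt\chi$, the bound $\nu\leq2\eta/k$, and \eqref{chord}:
\[
\frac{\M(\psi)-1}R\leq\frac{1-\chi}{16}+(1+\delta)\chi\Big(1+\frac2k\Big)^2+\frac{6\chi}{k^2}+\frac{6\chi}{k^2(3+k^2)w}.
\]
Here $\chi(1+2/k)^2\leq\chi+\frac32w$ and $\delta\leq\frac32w$. The last two terms are at most $\frac34w$ and $\frac3{28}(1-\chi)$. The right-hand side is thus at most $1+\frac{15}4w+\frac94w^2\leq\lambda_m$.

Let $k\leq2$. We consider $\tilde\psi=\psi-\psi(b)$, for which $[\tilde\psi]^2\leq1+\chi(1+kw/4)=1+kw/4$. By \eqref{pointwise}, we can apply \eqref{Mbound} to $\tilde\psi$ with $q=1$ and $p=0$. Since $R\geq\frac12$, we obtain
\[
\M(\tilde\psi)\leq\Big(1+\frac R{16}\Big)\frac{kw}4+1+R(1+\delta)\leq1+R\Big(1+\frac32w+\frac{33}{32}w\Big)\leq1+\lambda_mR .
\]
This proves \eqref{claim}.
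\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bands}]
We estimate the last term in \eqref{bands} and show that it leaves at least $\sum_m\N_m$ of the sum \eqref{XYZ}.\smallskip

\noindent\textit{Step 1: An identity for $v_{m+1}-v_m$.} Set $J_m=\tau k\int_{B_m}F$ and $I_m=k^2\int_{B_m}\Phi$. Then $v_m=F_m^--F_m^++I_m$. Subtracting the two formulas in \eqref{traces} gives
\[
F_m^++F_m^-=(1-\tau^2)(E_{m-1}+E_m)-J_m .
\]
Since $F_m^++F_{m+1}^-=2E_m$, it follows that
\begin{equation}\label{diff}
v_{m+1}-v_m=L_m+(J_m-I_m)+(J_{m+1}+I_{m+1}),
\end{equation}
where $L_m=(2+2\tau^2)E_m-(1-\tau^2)(E_{m-1}+E_{m+1})$. The absolute values of the coefficients of $L_m$ add up to $4$, so
\begin{equation}\label{Lm}
|L_m|^2\leq4\big((2+2\tau^2)|E_m|^2+(1-\tau^2)(|E_{m-1}|^2+|E_{m+1}|^2)\big).
\end{equation}

\noindent\textit{Step 2: The error terms.} Let $\Lambda=4+k^2$. Then $\Lambda\geq4k$, and $\Lambda\geq k^2/\tau^2$ because $\sinh(k/2)\geq k/2$. We write $w=w_m$ and let $c_m$ be the midpoint of $B_m$. An integration by parts and \eqref{traces} give
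\[
I_m=\frac{kw}{2\tau}(F_m^--F_m^+)+\frac{kw}{\sinh k}(E_m-E_{m-1})-k^2\int_{B_m}(y-c_m)F\,dy .
\]
Hence
\[
|I_m|^2\leq3\Big(\frac{\Lambda w^2}4Y_m+\frac{w^2}4Z_m+\frac{k^3w^3}{48}X_m\Big),\qquad|J_m|^2\leq\frac{kw}4X_m .
\]
For $w>0$ we deduce that
\begin{equation}\label{err}
\frac{|J_m-I_m|^2+|J_m+I_m|^2}{\Lambda w}\leq\frac18\Big(1+\frac{k^2w^2}4\Big)X_m+\frac{3w}2Y_m+\frac{3w}8Z_m .
\end{equation}
If $w=0$, then $I_m=J_m=0$, and the corresponding terms below are omitted.\smallskip

\noindent\textit{Step 3: Conclusion.} By \eqref{diff}, the Cauchy--Schwarz inequality and $1+\Lambda w_m+\Lambda w_{m+1}\leq e^{\Lambda\omega_m}$,
\[
e^{-2\Lambda\omega_m}|v_{m+1}-v_m|^2\leq e^{-\Lambda\omega_m}\Big(|L_m|^2+\frac{|J_m-I_m|^2}{\Lambda w_m}+\frac{|J_{m+1}+I_{m+1}|^2}{\Lambda w_{m+1}}\Big).
\]
Let $t_m=e^{-\Lambda w_m}$. We have $e^{-\Lambda\omega_m}\leq t_i$ for $m-1\leq i\leq m+2$. So \eqref{Lm} gives
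\[
\sum_me^{-\Lambda\omega_m}|L_m|^2\leq16\sum_m\min(t_m,t_{m+1})|E_m|^2\leq\sum_mt_mZ_m .
\]
With $w=w_m$, and with $\e=\e_m$ and $\delta=\delta_m$ as in Lemma~\ref{lem:band}, we have
\[
t_m\Big(1+\frac{k^2w^2}4\Big)\leq1,\qquad t_m\leq\frac1{1+4w},\qquad t_m\Big(1+\frac{3w}8\Big)\leq e^{-(3+k^2)w}\leq1-\e_m .
\]
Combining these bounds with \eqref{err} and \eqref{XYZ}, we obtain
\[
Q_k-\gamma\sum_me^{-2\Lambda\omega_m}|v_{m+1}-v_m|^2\geq\sum_m\Big(\Big(1-\frac\gamma8\Big)X_m+\Big(\theta-\frac{3w_m\gamma}{2+8w_m}\Big)Y_m+\gamma\e_mZ_m\Big).
\]
By Lemma~\ref{lem:theta}(b),
\[
1-\frac\gamma8\geq1-\frac\eta{16}\geq\frac1{1+R/16},\qquad
\theta-\frac{3w_m\gamma}{2+8w_m}\geq\theta\Big(1-\frac{3w_m\eta}{2+8w_m}\Big)\geq\frac\theta{1+\delta_m\eta}.
\]
The last sum is therefore at least $\sum_m\N_m$. Lemma~\ref{lem:band} and Lemma~\ref{lem:theta}(d) now give \eqref{bands}.
\end{proof}

\section{Characterisation of the minimiser: The Taylor lattice}\label{sec:3}

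By scaling we assume that $h=1$, and we write $\rho=1/a$ for the density.

\subsection{Points on a circle}
We call a nonzero integrable function $g$ on $\R$ a \emph{Gaussian mixture} if $g(x)=\int_{(0,\infty)}e^{-tx^2}d\mu(t)$ for a positive measure $\mu$. We allow $g(0)=+\infty$. For such $g$ we set
\[
G_g(s)=2s\sum_{l\geq1}g(l/s)\quad\text{for }s>0,\qquad G_g(0)=0 .
\]

We recall \cite[Theorem~1.2]{CK} in the case of the circle. If $f$ is strictly completely monotone on $(0,4]$, then among sets of $N$ points $\zeta_j$ of the unit circle, the sum $\sum_{i\neq j}f(|\zeta_i-\zeta_j|^2)$ is minimised by the regular $N$-gons and only by them.

\begin{lemma}\label{lem:circle}
Let $g$ be a Gaussian mixture. Then $G_g$ is strictly convex on $[0,\infty)$. For $u_1,\dots,u_N\in\R$ and $L>0$,
\begin{equation}\label{circle}
{\sum_{i,j,l}}'g(u_i-u_j+lL)\geq L\,G_g(N/L),
\end{equation}
where $l\in\Z$ and the prime excludes the terms with $i=j$ and $l=0$. For points that are distinct modulo $L$, equality holds if and only if they are equally spaced modulo $L$.
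\end{lemma}

\begin{proof}
It is enough to consider $g(x)=e^{-tx^2}$. By Poisson summation and Jacobi's triple product,
\[
\sum_lg(x+lL)=c\prod_{j\geq1}\big((1-q^{2j-1})^2+q^{2j-1}(4-r)\big),\qquad r=|e^{2\pi ix/L}-1|^2,
\]
with $c>0$ and $q\in(0,1)$. This is a power series in $4-r$ with positive coefficients, so it is strictly completely monotone in $r$. The theorem just quoted gives \eqref{circle} and the case of equality. Coinciding points are covered by continuity.

For the convexity of $G_g$, it suffices to show that $\vartheta(d)=\sum_{l\in\Z}e^{-l^2d^2}$ has a positive second derivative, since $(s\vartheta(1/s))''=s^{-3}\vartheta''(1/s)$. If $d^2\geq\frac12$, this is seen term by term. If $d^2\leq\frac12$, we write $\vartheta(d)=\sqrt\pi\sum_ld^{-1}e^{-z_l}$ with $z_l=\pi^2l^2/d^2$. The second derivative of $d^{-1}e^{-z_l}$ is $d^{-3}(2-10z_l+4z_l^2)e^{-z_l}$. It is positive because $z_l=0$ or $z_l\geq2\pi^2$.
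\end{proof}

Let $\hat g(k)=\int g(x)e^{-ikx}dx$. From $\varphi(x)=\sum_{j\geq1}(1/j+2\pi|x|)e^{-2\pi j|x|}$, \eqref{thetaP} and \eqref{series}, we see that $\varphi$ and $\varphi_*(x):=\frac12(\varphi(x/2)-\varphi(x))$ satisfy
\[
\hat\varphi(k)=\frac{\pi\theta(|k|)}{|k|},\qquad\hat\varphi_*(k)=\frac{\pi\gamma(|k|)}{|k|}.
\]
By Lemma~\ref{lem:theta}(a) and Bernstein's theorem, both functions are Gaussian mixtures. So is the function with Fourier transform $\hat\varphi_*(k)e^{-2(4+k^2)\omega}$, for every $\omega\geq0$. Note that $\varphi(x)=1-\log(2\pi|x|)+o(1)$ as $x\to0$, and hence $\varphi_*(0)=\frac12\log2$.

We write $G=G_\varphi$ and $G_*=G_{\varphi_*}$. For $\lambda\geq1$ and $\omega\geq0$ we define
\begin{align*}
\A_\lambda(s)&=\lambda G(s/\lambda)-\frac{\pi s^2}{3\lambda}-s\log(2\pi\lambda),\\
\B_\omega(r)&=r\sum_{j\geq1}\frac{\gamma(2\pi jr)}j\,e^{-2(4+(2\pi jr)^2)\omega},\qquad\B_\omega(0)=0 .
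\end{align*}
By Poisson summation,
\begin{equation}\label{B0}
\B_0(r)+\frac\pi6r^2=G_*(r)+\frac r2\log2 .
\end{equation}

\subsection{Reduction to one-dimensional energies}
Let $\C$ be as in Theorem~\ref{thm:main}. The projection of $\Gamma$ on the $y$-axis cannot be dense, because opposite dislocations have heights at least one apart. So $\Gamma$ is generated by two vectors $(L,0)$ and $(S,H)$ with $L,H>0$, and the heights of the dislocations form a discrete $H$-periodic set.

In case (i) we take $B_m=\{m\}$ and $M=H$. In case (ii) we divide the heights into maximal runs of equal sign, numbered so that the $m$-th run has sign $(-1)^m$. We let $\beta_m$ be the largest height in the $m$-th run, and set $B_m=[\beta_{m-1}+1,\beta_m]$. In both cases the bands $B_m$ are as in Theorem~\ref{thm:bands}. They contain all the heights, and the dislocations with height in $B_m$ have sign $(-1)^m$.

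Let $\mathcal I_m$ index these dislocations modulo $(L,0)$. We set $N_m=\#\mathcal I_m$, $\rho_m=N_m/L$ and $r_m=\rho_m+\rho_{m+1}$. Then
\begin{equation}\label{count}
\sum_m\rho_m=\frac nL=\rho H,\qquad H=M+\sum_mw_m .
\end{equation}

\begin{proposition}\label{prop:lower}
We have
\begin{equation}\label{lower}
\rho H\,\E(\C)\geq\sum_m\big(\pi\rho_m^2+\A_{\lambda_m}(\rho_m)+\B_{\omega_m}(r_m)\big),
\end{equation}
with equality for $\C=\T_{a,1}$.
\end{proposition}

\begin{proof}
\textit{Step 1: Expansion in $x$.} Here $k$ ranges over $\frac{2\pi}L\Z$. By \eqref{Khat} and Poisson summation in $\xi_2$,
\[
V_\Gamma(x,y)=\frac{U_0(y)}L+\sum_{l\in\Z}U(x-lS,y-lH),\qquad U(x,y)=\frac1L\sum_{k\neq0}\frac\pi{|k|}K(ky)e^{ikx},
\]
where $U_0$ is $H$-periodic with zero mean and $-U_0''=4\pi(\sum_l\delta_{lH}-1/H)$. With $\zeta=2\pi(|y|-ix)/L$, the series for $U$ sums to
\[
U=-\log|1-e^{-\zeta}|-\frac{2\pi|y|}L\operatorname{Re}\frac1{e^\zeta-1}.
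\]
Thus $U-V\to\log(L/2\pi)-1$ at the origin. In particular, the limit in the definition of $\E$ exists.

The measures $\sigma_m^k=(-1)^m\sum_{j\in\mathcal I_m}e^{-ikx_j}\delta_{y_j}$ satisfy the assumptions of Theorem~\ref{thm:bands}. Let $Q^k$ be the left-hand side of \eqref{bands} for these measures, at frequency $|k|$. Separating the pairs in the same band from the others, we find
\begin{equation}\label{split}
n\,\E(\C)=\E^0+\sum_m\E_m+\frac1L\sum_{k\neq0}\frac\pi{|k|}\Big(Q^k-\sum_m\|\sigma_m^k\|_{|k|}^2\Big),
\end{equation}
where
\[
\E^0=\frac1L\sum_{i,j=1}^ns_is_jU_0(y_i-y_j),\qquad\E_m=\sum_{i\neq j\in\mathcal I_m}U(z_i-z_j)+N_m\Big(\log\frac L{2\pi}-1\Big).
\]
The series in \eqref{split} converges exponentially, since it only involves pairs at vertical distance at least one. Theorem~\ref{thm:bands} now gives
\begin{equation}\label{three}
n\,\E(\C)\geq\E^0+\sum_m(\E_m'+\E_m''),
\end{equation}
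with
\begin{align*}
\E_m'&=\E_m-\frac1L\sum_{k\neq0}\frac\pi{|k|}\Big(1-\theta\Big(\frac{|k|}{\lambda_m}\Big)\Big)\|\sigma_m^k\|_{|k|}^2,\\
\E_m''&=\frac1L\sum_{k\neq0}\hat\varphi_*(k)e^{-2(4+k^2)\omega_m}\Big|\sum_{j\in\mathcal I_m\cup\mathcal I_{m+1}}e^{-ikx_j}\Big|^2 .
\end{align*}

\noindent\textit{Step 2: The terms $\E^0$ and $\E_m''$.} By neutrality, $\E^0=4\pi L\int_0^HF_0^2$, where $F_0$ is $H$-periodic with zero mean and $-LF_0'=\sum_{m\in\Z}\sigma_m^0$. On the gap above $B_m$ the function $F_0$ equals a constant $f_m$, and $|f_m-f_{m-1}|=\rho_m$. Hence
\[
\E^0\geq4\pi L\sum_mf_m^2\geq\pi L\sum_m\rho_m^2 .
\]
By Lemma~\ref{lem:circle} and Poisson summation, $\E_m''$ is at least its value for $N_m+N_{m+1}$ equally spaced abscissae. This value is $L\B_{\omega_m}(r_m)$.\smallskip

\noindent\textit{Step 3: The terms $\E_m'$.} Let $d\mathsf p(t)=2t^2\,dt/(\pi(1+t^2)^2)$. By \eqref{Khat}, $\mathsf p$ is a probability measure and $K(y)=\int e^{ity}d\mathsf p(t)$. Set $u_j=x_j+ty_j$. Then, for $i\neq j$,
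\[
U(z_i-z_j)=\int U(u_i-u_j,0)\,d\mathsf p(t),\qquad\|\sigma_m^k\|_{|k|}^2=\int\Big|\sum_{j\in\mathcal I_m}e^{-iku_j}\Big|^2d\mathsf p(t).
\]
For the first identity, note that $U(\cdot,0)\in L^2(\R/L\Z)$, and that $u_i-u_j$ has a bounded density modulo $L$ when $y_i\neq y_j$. Thus $\E_m'$ is the average over $t$ of the same quantity computed for the points $(u_j,0)$. These are distinct modulo $(L,0)$ for almost every $t$.

Write $\lambda=\lambda_m$. The Fourier series of the periodisation of $\varphi(\lambda\,\cdot)$ gives
\[
U(x,0)-\frac1L\sum_{k\neq0}\frac\pi{|k|}\Big(1-\theta\Big(\frac{|k|}\lambda\Big)\Big)e^{ikx}=\sum_l\varphi(\lambda(x+lL))-\frac\pi{3\lambda L}.
\]
We use this identity at $x=u_i-u_j$ for $i\neq j$, and in the limit $x\to0$ for $i=j$. Together with Lemma~\ref{lem:circle}, it yields
\begin{equation}\label{Em}
\E_m'=\int{\sum_{i,j,l}}'\varphi(\lambda(u_i-u_j+lL))\,d\mathsf p(t)-\frac{\pi N_m^2}{3\lambda L}-N_m\log(2\pi\lambda)\geq L\A_\lambda(\rho_m).
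\end{equation}
This proves \eqref{lower}.\smallskip

\noindent\textit{Step 4: The Taylor lattice.} For $\T_{a,1}$ we take $L=a$, $S=0$, $H=M=2$. At $k=2\pi j/a$ we have $v_m=(-1)^{m(j+1)}$. By \eqref{series}, $Q^k=2\theta$ for odd $j$ and $Q^k=2(\theta+4\gamma)$ for even $j$. So \eqref{bands} is an equality. The inequalities in Steps 2 and 3 are equalities too, since $f_m=\pm\rho/2$ and all the sets of abscissae involved are equally spaced.
\end{proof}

In particular, by \eqref{B0},
\begin{equation}\label{Psi}
\rho\,\E(\T_{a,1})=\Psi(\rho):=\pi\rho^2+\A_1(\rho)+\B_0(2\rho)=G(\rho)+G_*(2\rho)-\rho\log\pi .
\end{equation}
Inserting the definitions of $G$ and $G_*$ gives the formula in \eqref{main}.

\subsection{Prescribed slip planes}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case \textup{(i)}]
Here $\lambda_m=1$, $\omega_m=0$ and $H=M$. We have $\frac{2\pi}3\sum_m\rho_m^2\geq\frac\pi6\sum_mr_m^2$. So \eqref{lower}, \eqref{B0} and Jensen's inequality give
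\[
\rho M\,\E(\C)\geq\sum_m\big(G(\rho_m)+G_*(r_m)-\rho_m\log\pi\big)\geq M\Psi(\rho).
\]
By \eqref{Psi}, this is \eqref{main}.

Assume that equality holds. The strict convexity of $G$ gives $\rho_m=\rho$ for every $m$. Equality in \eqref{Em} then forces the dislocations on each plane to be equally spaced, with spacing $a$. So the sets of abscissae on two consecutive planes either coincide or are disjoint. If they coincided, we would have
\[
\E_m''=4L\rho^2\sum_{j\neq0}\hat\varphi_*(2\pi j\rho)>4L\rho^2\sum_{j\neq0}\hat\varphi_*(4\pi j\rho)=L\B_0(2\rho),
\]
which is excluded. Hence they are disjoint, and by Lemma~\ref{lem:circle} their union is equally spaced. Consecutive planes are thus shifted by $a/2$, and $\C$ is a translate of $\T_{a,1}$.
\end{proof}

\subsection{Free slip planes}
From now on $\rho\geq1$. Let $\ell_A$ be the tangent line to $s\mapsto\pi s^2+\A_1(s)$ at $s=\rho$, and let $\ell_B$ be the tangent line to $\B_0$ at $r=2\rho$. The next lemma compares the gain from a band of width $w$ with the pressure $\rho\Psi'(\rho)-\Psi(\rho)$ of the Taylor lattice.

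\begin{lemma}\label{lem:tangent}
For all $s,r,w,\omega\geq0$, and with $\lambda=(1+2w)^2$,
\begin{align}
\pi s^2+\A_\lambda(s)&\geq\ell_A(s)-1.9\,\rho^2w+0.08\,(s-\rho)^2,\label{tA}\\
\B_\omega(r)&\geq\ell_B(r)-0.05\,\omega-0.02\,(r-2\rho)^2,\label{tB}\\
\rho\Psi'(\rho)-\Psi(\rho)&\geq2.14\,\rho^2 .\label{tP}
\end{align}
\end{lemma}

\begin{proof}
\textit{Step 1: The dependence on $\lambda$.} We have $-\partial_\lambda\A_\lambda(s)=D(s/\lambda)$, where
\[
D(u)=u-\frac\pi3u^2+uG'(u)-G(u)=u-\frac\pi3u^2+2u\sum_{l\geq1}\Big(\frac{\pi l/u}{\sinh(\pi l/u)}\Big)^2 .
\]
We claim that
\begin{equation}\label{D}
D(u)\leq\min\big(u,\tfrac27\big)\quad\text{for }u>0,\qquad D(u)\geq0\quad\text{for }u\geq1 .
\end{equation}
The function $t^3/\sinh t$ decreases for $t\geq3$, and $2\sum_{l\geq1}(\pi l/\sinh\pi l)^2=0.149\ldots$. So, for $u\leq1$,
\[
D(u)\leq u-\frac\pi3u^2+0.15\,u^5\leq u-0.89\,u^2\leq\min\big(u,\tfrac27\big).
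\]
For $u\geq1$ we use the Fourier representation
\[
\A_\lambda(s)=-s\log(2\pi s)-s-s\sum_{j\geq1}\frac{1-\theta(2\pi js/\lambda)}j .
\]
This is the value of $\E_m'/L$ for a single dislocation and $L=1/s$, in which case \eqref{Em} is an equality. Differentiating in $\lambda$ and using \eqref{series}, we get
\[
D(u)=\sum_{i,j\geq1}\frac{t^2(t-2)e^{-t}}{\pi ij^2}\bigg|_{t=2\pi iju}.
\]
Each term is positive and decreasing for $t\geq4$. Hence $0\leq D(u)\leq D(1)\leq\frac27$ for $u\geq1$, and \eqref{D} is proved.\smallskip

\noindent\textit{Step 2: Proof of \eqref{tA}.} Since $G$ is convex,
\[
\pi s^2+\A_1(s)\geq\ell_A(s)+\frac{2\pi}3(s-\rho)^2\geq\ell_A(s)+2.08\,(s-\rho)^2 .
\]
It is therefore enough to show that $\A_1(s)-\A_\lambda(s)\leq1.9\rho^2w+2(s-\rho)^2$. If $w\leq\frac12$, then \eqref{D} gives
\[
\A_1(s)-\A_\lambda(s)\leq\frac27(\lambda-1)=\frac87w(1+w)\leq\frac{12}7w .
\]
If $w\geq\frac12$, we write $w+\frac12=e^t$ with $t\geq0$, so that $\lambda=4e^{2t}$. We use $D\leq\frac27$ on $[1,4]$ and $D(u)\leq u$ on $[4,\lambda]$, and obtain
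\[
\A_1(s)-\A_\lambda(s)\leq\frac67+2ts\leq\rho^2\Big(\frac67+2t+\frac{t^2}2\Big)+2(s-\rho)^2 .
\]
Now $1.9w\geq0.95+1.9t+0.95t^2\geq\frac67+2t+\frac{t^2}2$, because $0.09-0.1t+0.45t^2>0$. This proves \eqref{tA}.\smallskip

\noindent\textit{Step 3: Proof of \eqref{tB}.} For a polynomial $P$ we set
\[
\Sigma[P](r)=\sum_{i\geq1\text{ odd}}\ \sum_{j\geq1}\frac{P(t)e^{-t}}{2\pi ij^2}\bigg|_{t=2\pi ijr}.
\]
By \eqref{series},
\[
\B_0=\Sigma[t^2-t],\qquad-r\B_0'=\Sigma[t^3-3t^2+t],\qquad r^2\B_0''=\Sigma[t^2(t-1)(t-4)].
\]
For $r\geq1.9$ all the values of $t$ exceed $11.9$. Hence $\B_0$ is convex on $[1.9,\infty)$, and there
\[
\B_0-\B_\omega\leq2\omega\,\Sigma[(t^2-t)(t^2+4)].
\]
In the same range, the sums $\Sigma[t^2-t]$, $\Sigma[t^3-3t^2+t]$ and $\Sigma[(t^2-t)(t^2+4)]$ are positive and decreasing. Their polynomials satisfy $P(Nt)\leq2N^4P(t)$ for $N\geq1$. So in each sum the terms with $ij\geq2$ add less than a thousandth of the term $i=j=1$. This term is less than $8.1\cdot10^{-5}$ for the first sum and less than $8.5\cdot10^{-4}$ for the second, at $r=2$. It is less than $0.02$ for the third, at $r=1.9$. Consequently
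\begin{equation}\label{Bnum}
0\leq\B_0(r)\leq10^{-4},\qquad0\leq-r\B_0'(r)\leq10^{-3}\qquad\text{for }r\geq2,
\end{equation}
and $\B_0(r)-\B_\omega(r)\leq0.05\,\omega$ for $r\geq1.9$.

If $r\geq2\rho-0.1$, then \eqref{tB} follows from this bound and from convexity. If $r\leq2\rho-0.1$, then \eqref{Bnum} gives
\[
\ell_B(r)\leq10^{-4}+5\cdot10^{-4}(2\rho-r)\leq0.02\,(2\rho-r)^2,
\]
and \eqref{tB} holds because $\B_\omega\geq0$.\smallskip

\noindent\textit{Step 4: Proof of \eqref{tP}.} By \eqref{Psi}, \eqref{D} and \eqref{Bnum},
\begin{align*}
\rho\Psi'(\rho)-\Psi(\rho)&=\pi\rho^2-\rho+D(\rho)+2\rho\B_0'(2\rho)-\B_0(2\rho)\\
&\geq(\pi-1)\rho^2-0.0011\geq2.14\,\rho^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case \textup{(ii)}]
Let $W=\sum_mw_m$. By \eqref{count}, $\sum_m(\rho_m-\rho)=\rho W$ and $M=H-W$. Therefore
\[
\sum_m\big(\ell_A(\rho_m)+\ell_B(r_m)\big)=M\Psi(\rho)+\rho\Psi'(\rho)W=H\Psi(\rho)+\big(\rho\Psi'(\rho)-\Psi(\rho)\big)W .
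\]
Moreover, $\sum_m\omega_m=4W$ and $\sum_m(r_m-2\rho)^2\leq4\sum_m(\rho_m-\rho)^2$. We insert Lemma~\ref{lem:tangent} in \eqref{lower}. The quadratic terms have a non-negative sum, and we are left with
\[
\rho H\,\E(\C)\geq H\Psi(\rho)+(2.14\,\rho^2-1.9\,\rho^2-0.2)W\geq H\Psi(\rho)+0.04\,\rho^2W .
\]
By \eqref{Psi}, this reads
\[
\E(\C)\geq\E(\T_{a,1})+\frac\rho{25}\,\frac WH ,
\]
which proves \eqref{main}. If equality holds in \eqref{main}, then $W=0$, so every band is a single point. A vertical translate of $\C$ then satisfies (i), and the case already proved shows that $\C$ is a translate of $\T_{a,1}$.
\end{proof}

\end{document}
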